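\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\bb}{\mathbf b}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\demo}{\noindent {\sc Proof.}\;}

\begin{document}
\title{On Wronskians and the real zeros of exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parbox{12cm}{\small
{\sc Abstract.}
Let $P_i,Q_i$ be real polynomials with $\deg P_i \le p_i$ and
$\deg Q_i \le d$. We prove that a nonzero sum
$\sum_{i=1}^n P_i \, e^{Q_i}$ has at most
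$n-1+\sum p_i+(d-1)\binom{n}{2}$ distinct real zeros. This is the number
by which the Wronskian bounds the multiplicity of a single zero; the
earlier general bounds for real zeros were cubic in $n$. There is a
similar result for sums of products of integer powers of real linear
forms. Both come from a version of Rolle's theorem: the number of zeros
in an interval of a member of an $n$-dimensional space of real polynomials
exceeds $n-1$ by at most the number of zeros of the Wronskian which are
nonreal or lie in that interval.}

\bigskip \bigskip

\parbox{12cm}{\small
Mathematics Subject Classification (2020):\, 26C10, 14P05, 15B48, 34C10. \\
Keywords: Wronskian, exponential sum, fewnomial, real zeros, secant flag,
total positivity.}

\bigskip

\section{Introduction}
The subject of this paper is the number of real zeros of a sum of a few
functions whose Wronskian is essentially a polynomial of small degree.
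We first describe the problem and the work done on it. The results
are listed in \S\ref{results}.

\subsection{} \label{problem}
Consider a function
\begin{equation} F = \sum\limits_{i=1}^n \, P_i \, e^{Q_i},
\label{expsum} \end{equation}
where $P_i,Q_i$ are real polynomials in $x$, with $\deg P_i \le p_i$ and
$\deg Q_i \le d$. Here $p_i \ge 0$ and $d \ge 1$, and we write
$p = \sum p_i$. Suppose that the summands are linearly independent. The
$k$-th derivative of the $i$-th summand is $e^{Q_i}$ times a polynomial
of degree at most $p_i+k(d-1)$. Hence their Wronskian has at most
$p+(d-1)\binom{n}{2}$ complex zeros. A zero of $F$ of multiplicity $m$ is
a zero of the Wronskian of multiplicity at least $m-n+1$, and so $m$
cannot exceed
\begin{equation} B = n-1+p+(d-1)\binom{n}{2}. \label{defn.B} \end{equation}

When $d=1$, it is classical that $B$ also bounds the total number of real
zeros of $F$ (see~\cite[Part V, no.~75]{PS}). The problem treated here is
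whether $B$ bounds the number of real zeros for every $d$. A general
question of this kind, on the relation between bounds for multiplicities
and bounds for real solutions of sparse systems, is raised by
Mousseau~\cite{Mousseau}.

\subsection{} \label{earlier}
Write $Z(F;I)$ for the number of zeros of $F$ in a set $I$, counted with
multiplicity. Let $f_1,\dots,f_n$ be linearly independent real analytic
functions on an interval $I$, and let $W_j$ be the Wronskian of the first
$j$ of them. Voorhoeve and van der Poorten~\cite{VP} showed, in a slightly
sharper form, that
\[ Z(f_1+\dots+f_n;I) \le n-1+2\sum\limits_{j=1}^n Z(W_j;I). \]
All $n$ Wronskians contribute, so the resulting bound for (\ref{expsum})
is of order $np+(d-1)\,n^3$. Koiran, Portier and Tavenas~\cite{KPT} used
the same chain of Wronskians for sums of products of powers of
polynomials. It is also used by Binyamini, Kiro, Logunov, Novikov and
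Zakharov~\cite[\S\S 2--3]{BKLNZ} for sums of real powers and for
(\ref{expsum}). All of these bounds are cubic in $n$.

Linear bounds are known in a few cases. A linear combination of $n$
Gaussians has at most $2n-2$ real zeros, by an argument with the heat
equation (see~\cite{KMV}). For a polynomial in two variables with $n$
terms, restricted to a line, there are linear bounds due to
Avenda\~no~\cite{Avendano} and to Bihan and El Hilany~\cite{BE}. Certain
powers of positive quadratics are treated in~\cite{BKLNZ}. We know of no
earlier bound of order less than $n^3$ for (\ref{expsum}) with $d \ge 3$,
or for a line in three or more dimensions.

\subsection{Wronskians} \label{wronskians}
Let $S_N$ denote the space of real polynomials of degree at most $N$. We
regard its elements as binary forms of order $N$, so that each nonzero one
has $N$ zeros on the complex projective line. If $V \subseteq S_N$ has
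basis $f_1,\dots,f_n$, then
\[ W_V = \det \left( f_i^{(k-1)} \right)_{1 \le i,k \le n} \]
is nonzero, and depends on the basis only through a constant factor. We
will need two classical facts.

Firstly, $W_V$ lies in $S_{n(N-n+1)}$, and as a form of this order it is a
covariant. That is to say, a real projective change of the variable,
applied to $V$, moves the zeros of $W_V$ accordingly. This follows from
the rules
\[ W(h f_1,\dots,h f_n) = h^n \, W(f_1,\dots,f_n), \]
\[ W(f_1 \circ \varphi,\dots,f_n \circ \varphi) =
(\varphi')^{\binom{n}{2}} \; W(f_1,\dots,f_n) \circ \varphi. \]
Secondly, if $c_1 < \dots < c_n$ are the orders of vanishing of the
members of $V$ at a point $\xi \in \R$, then
\begin{equation} \ord_\xi W_V = \sum\limits_{i=1}^n \, (c_i-i+1).
\label{weight} \end{equation}

\subsection{} \label{schubert}
There was one situation in which $W_V$ alone was known to control the real
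zeros in $V$. Eremenko~\cite{Eremenko} conjectured that if all the zeros
of $W_V$ are real, then a nonzero member of $V$ has at most $n-1$ zeros in
any interval where $W_V$ does not vanish. This was proved by Karp and
Purbhoo~\cite{KP}, building on the work of Mukhin, Tarasov and
Varchenko~\cite{MTV}. It implies the case of divisors in the secant
conjecture of real Schubert calculus~\cite{Secant}. For pencils, the
secant conjecture goes back to~\cite{EGSV}. The Wronskians which occur in
our problem may have nonreal zeros, so the theorem of Karp and Purbhoo
does not apply to them.

\subsection{A summary of results} \label{results}
We will prove the following.
\begin{itemize}
\item
If $V$ is an $n$-dimensional space of real polynomials and $I$ an
interval, then $Z(F;I) \le n-1+\nu$ for every nonzero $F \in V$. Here
$\nu$ counts the zeros of $W_V$ which are nonreal or lie in $I$
(Theorem~\ref{rolle}). The case $\nu=0$ is the theorem of Karp and
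Purbhoo.
\item
A Laurent polynomial with $n$ terms in $m$ variables, restricted to a line
on which it is not identically zero, has at most $n-1+(m-1)\binom{n}{2}$
zeros in the positive orthant (Corollary~\ref{line}).
\item
A nonzero function (\ref{expsum}) has at most $B$ distinct real zeros
(Theorem~\ref{main}). This settles the problem of \S\ref{problem}.
\end{itemize}

The first statement ignores the real zeros of $W_V$ outside $I$, however
numerous they are. We exploit this by approximating $e^{Q_i}$ with
products of very high powers of a few linear forms, so that almost all
zeros of the Wronskian lie at a few distant real points.

The first statement is proved by a dimension count. Each surplus zero of
$F$, and each real zero of $W_V$ outside $I$, produces an element of a
space of operators whose dimension is the order of $W_V$. These elements
are shown to be linearly independent by a deformation argument, which
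uses one standard fact about totally positive matrices.

We do not claim that the order $n^2$ is best possible, and the method does
not cover nonintegral powers.

\section{Secant flags}
In this section we fix $N \ge 1$ and an $n$-dimensional subspace
$V \subseteq S_N$, and attach a space of operators to each flag in $S_N$.

\subsection{} \label{flags}
A {\sl flag} $\Phi$ is a chain of subspaces
\[ S_N = \Phi_0 \supset \Phi_1 \supset \dots \supset \Phi_{N+1} = 0, \]
where $\Phi_c$ has codimension $c$. Two flags $\Phi,\Psi$ are
{\sl transverse} if $\Phi_c \cap \Psi_{N+1-c}=0$ for all $c$. An
endomorphism $A$ of $S_N$ {\sl lowers} $\Phi$ if
$A \, \Phi_c \subseteq \Phi_{c+1}$ for $0 \le c \le N$.

A {\sl monic basis} of $\Phi$ is a row $\bb = (b_0,\dots,b_N)$, where
$b_c$ is monic of degree $c$ and
\[ \Phi_c = \Span \, \{b_c,\dots,b_N\}. \]
It exists iff, for each $c$, the space $\Phi_c$ contains no nonzero
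polynomial of degree less than $c$. In that case $b_c$ is the unique monic
polynomial of degree $c$ in $\Phi_c$. Thus the flags with a monic basis
form an open set, on which $\bb$ varies continuously.

\subsection{} \label{secant}
Given a sequence of real numbers $y=(y_1,\dots,y_N)$, let $\bb(y)$ be the
row with entries
\[ b_c(y) = (x-y_1)\cdots(x-y_c), \qquad 0 \le c \le N. \]
If $y_1 \ge \dots \ge y_N$, then the flag $\Phi$ with monic basis $\bb(y)$
will be called the {\sl secant flag} with {\sl nodes} $y$. Its member
$\Phi_c$ consists of the multiples of $b_c(y)$ in $S_N$. Repeated nodes
are allowed.

For secant flags we write $\Phi < \Psi$ if every node of $\Phi$ is smaller
than every node of $\Psi$. Such flags are transverse, since a nonzero
element of $S_N$ cannot have $N+1$ zeros.

\subsection{}
Define
\[ \cH = \{ A \in \operatorname{End}(S_N): \;
A(S_N) \subseteq V, \;\; A(V)=0 \}. \]
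This is a space of dimension $n(N-n+1)$, and the product of any two of its
elements is zero. Let $\cH(\Phi)$ be the subspace of those $A \in \cH$
which lower $\Phi$.

\begin{Lemma} \sl
Let $c_1 < \dots < c_n$ be the values of $c$ for which
$V \cap \Phi_c \neq V \cap \Phi_{c+1}$. Then
\[ \dim \cH(\Phi) \ge \sum\limits_{i=1}^n \, (c_i-i+1). \]
\label{dimension} \end{Lemma}

\demo
Choose $f_i \in V$ lying in $\Phi_{c_i}$ but not in $\Phi_{c_i+1}$. The
$f_i$ form a basis of $V$, and $V \cap \Phi_{c_i}$ is spanned by
$f_i,\dots,f_n$. Hence $V+\Phi_{c_i}$ has codimension $c_i-i+1$.

Let $\lambda_i$ be a linear form on $S_N$ which vanishes on
$V+\Phi_{c_i}$. The operator $g \mapsto \lambda_i(g) \, f_i$ belongs to
$\cH$. It annihilates $\Phi_c$ if $c \ge c_i$, and it sends $\Phi_c$ into
$\Phi_{c_i} \subseteq \Phi_{c+1}$ if $c < c_i$. So it lowers $\Phi$. As
the $f_i$ are independent, the operator
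$g \mapsto \sum_i \lambda_i(g) \, f_i$ is zero only if every $\lambda_i$
is zero. \qed

\smallskip

We will use the lemma in two cases.

\begin{Example} \rm
Let all the nodes of $\Phi$ be equal to $\xi$. Then the $c_i$ are the
orders of vanishing of $V$ at $\xi$, and (\ref{weight}) gives
\[ \dim \cH(\Phi) \ge \ord_\xi W_V. \]
\label{ex.point} \end{Example}

\begin{Example} \rm
Suppose that a nonzero $F \in V$ has $m \ge 1$ zeros
$y_1 \ge \dots \ge y_m$ in an interval $J$, listed with multiplicity. Put
$y_c=y_m$ for $m < c \le N$, and let $\Phi$ be the secant flag with these
nodes, all of which lie in $J$. Then $F \in \Phi_m$, so that $c_n \ge m$.
Since $c_i \ge i-1$ for every $i$, we get
\[ \dim \cH(\Phi) \ge m-n+1. \]
\label{ex.interval} \end{Example}

\section{A Rolle theorem for Wronskians}
We can now state the inequality on which the applications rest. It allows
several intervals at once.

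\subsection{}
Write $a^+ = \max \, \{a,0\}$.

\begin{Theorem} \sl
Let $V$ be an $n$-dimensional space of real polynomials. Let
$I_1,\dots,I_k \subseteq \R$ be disjoint intervals, and let
$F_1,\dots,F_k$ be nonzero members of $V$. Then
\[ \sum\limits_{j=1}^k \, \bigl( Z(F_j;I_j)-n+1 \bigr)^+ \le \nu, \]
where $\nu$ is the number of zeros of $W_V$, counted with multiplicity,
which are either nonreal or lie in $I_1 \cup \dots \cup I_k$.
\label{rolle} \end{Theorem}

\begin{Example} \rm
Let $F$ have degree $N \ge n-1$ and all its zeros in $I$, and let $V$ be
spanned by $F$ and the polynomials of degree less than $n-1$. Then $W_V$
is a constant multiple of $F^{(n-1)}$. Hence $\nu=N-n+1$, and equality
holds.
\end{Example}

\begin{Example} \rm
The nonreal zeros cannot be left out. If $V$ is spanned by the real and
imaginary parts of $(x+\sqrt{-1})^N$, then $W_V$ is a constant multiple of
$(x^2+1)^{N-1}$, while the real part has $N$ real zeros.
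\end{Example}

\subsection{}
The theorem will be deduced from the following statement, in which $V$
does not appear.

\begin{Proposition} \sl
Let $\Phi^1 < \dots < \Phi^r$ be secant flags in $S_N$, and let
$A_1,\dots,A_r$ be endomorphisms of $S_N$ such that $A_j$ lowers $\Phi^j$.
Assume that
\[ A_i \, A_j = 0 \quad \text{for all $i,j$}, \qquad \text{and} \qquad
A_1+\dots+A_r=0. \]
Then every $A_j$ is zero.
\label{keyprop} \end{Proposition}

Its proof occupies \S\ref{proof.keyprop}.

\medskip

\noindent {\sc Proof of Theorem~\ref{rolle}.}
Choose $N \ge 1$ with $V \subseteq S_N$, and regard $W_V$ as a form of
order $n(N-n+1)$. Let $\Xi$ be the set of its zeros on the real projective
line which lie outside $\bigcup I_j$. This set may contain $\infty$. We
have
\begin{equation} n(N-n+1) = \nu + \sum\limits_{\xi \in \Xi} \ord_\xi W_V.
\label{count} \end{equation}
Put $m_j = Z(F_j;I_j)$. For each $j$ with $m_j \ge n$, let
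$J_j \subseteq I_j$ be the smallest compact interval containing the zeros
of $F_j$ in $I_j$.

These intervals and the points of $\Xi$ are finitely many disjoint closed
proper arcs of a circle, so they do not cover it. Make a real projective
change of variable which sends an uncovered point to $\infty$. By
\S\ref{wronskians} this preserves all the multiplicities involved. Hence
we may assume that the $J_j$ and the points of $\Xi$ are disjoint compact
intervals in $\R$.

Attach to each $\xi \in \Xi$ the flag of Example~\ref{ex.point}, and to
each $J_j$ the flag of Example~\ref{ex.interval} for $F_j$. Numbered from
left to right, these form a sequence $\Phi^1 < \dots < \Phi^r$. Products
of elements of $\cH$ are zero, so by the proposition the sum of the
subspaces $\cH(\Phi^1),\dots,\cH(\Phi^r)$ is direct. Therefore
\[ \sum\limits_{j=1}^k \, (m_j-n+1)^+ +
\sum\limits_{\xi \in \Xi} \ord_\xi W_V \le \dim \cH = n(N-n+1). \]
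Comparison with (\ref{count}) finishes the proof. \qed

\begin{Remark} \rm
The space $\cH$ is the cotangent space at $V$ to the Grassmannian, and
$\cH(\Phi)$ is conormal to the Schubert cell through $V$ determined by
$\Phi$. Thus the directness of the sum is a transversality statement of
the kind predicted in~\cite{Secant}. When each flag has a single repeated
node and the codimensions add up to $n(N-n+1)$, it is part of the theorem
of Mukhin, Tarasov and Varchenko~\cite{MTV}.
\end{Remark}

\section{Powers and exponentials}
In this section we apply Theorem~\ref{rolle} to the sums described in the
introduction.

\subsection{}
Let $a_1,\dots,a_s$ be distinct real numbers, where $s \ge 1$. They divide
$\R$ into $s+1$ open intervals. Consider
\begin{equation} F = \sum\limits_{i=1}^n \, P_i \, g_i, \qquad
g_i = \prod\limits_{j=1}^s \, (x-a_j)^{m_{ij}}, \quad m_{ij} \in \Z,
\label{powersum} \end{equation}
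where, as before, $P_i$ is a real polynomial of degree at most $p_i$ and
$p=\sum p_i$.

\begin{Theorem} \sl
Assume that the function (\ref{powersum}) is not identically zero. Then in
the union of any $k$ of the $s+1$ intervals it has at most
\[ k \, (n-1)+p+(s-1)\binom{n}{2} \]
zeros, counted with multiplicity.
\label{powers} \end{Theorem}

\demo
Let $R = \prod_j (x-a_j)$. Multiplying $F$ by a power of $R$, we may
assume that all $m_{ij} \ge 0$. We may also assume that the summands are
linearly independent. Indeed, $F$ is a linear combination of a maximal
independent set of them, and passing to this set does not increase the
bound. Let $V$ be their span.

We have $g_i'/g_i = T_i/R$ with $\deg T_i \le s-1$. Hence
\[ (P_i \, g_i)^{(l)} = g_i \, R^{-l} \, C_{il}, \]
where $C_{i0}=P_i$ and
\[ C_{i,l+1} = R \, C_{il}' + (T_i - l \, R') \, C_{il}. \]
By induction, $C_{il}$ is a polynomial of degree at most $p_i+l(s-1)$. It
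follows that
\[ W_V = g_1 \cdots g_n \; R^{-\binom{n}{2}} \; \Delta, \qquad
\Delta = \det \, (C_{il})_{1 \le i \le n, \; 0 \le l < n}, \]
and that $\deg \Delta \le p+(s-1)\binom{n}{2}$.

Away from the $a_j$, the polynomials $W_V$ and $\Delta$ have the same
zeros with the same multiplicities. The $a_j$ are real and lie outside our
intervals, so $\nu \le \deg \Delta$. Now apply Theorem~\ref{rolle} with
$F_1=\dots=F_k=F$. \qed

\begin{Corollary} \sl
Let $G$ be a real Laurent polynomial in $m$ variables with $n$ terms, and
let $L \subseteq \R^m$ be a line which meets the open positive orthant. If
$G$ does not vanish identically on $L$, then it has at most
\[ n-1+(m-1)\binom{n}{2} \]
zeros on $L$ in this orthant, counted with multiplicity.
\label{line} \end{Corollary}

\demo
The coordinates are affine functions of a parameter $x$ on $L$, not all of
them constant. Hence the restriction of $G$ has the form (\ref{powersum})
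with $p=0$ and $1 \le s \le m$. The orthant corresponds to a single one of
the intervals. \qed

\begin{Example} \rm
Take $n=3$, $s=2$, $k=3$ and $p=0$. Then the bound in
Theorem~\ref{powers} is $9$, so there are at most $11$ distinct real zeros
if $a_1,a_2$ are included. Bihan and El Hilany~\cite{BE} have constructed
a trinomial curve which meets a line in $11$ real points. Thus the theorem
is sharp in this case.
\end{Example}

\begin{Remark} \rm
The linear factors need not be shared by the summands. Let
$F=\sum_{i=1}^n c_i \, R_i^{\alpha_i} \not\equiv 0$, where $c_i \in \R$,
$\alpha_i \in \Z$, and each $R_i$ is a real polynomial of degree at most
$d$ with only real zeros. For $l<n$, the $l$-th derivative of
$R_i^{\alpha_i}$ is $R_i^{\alpha_i-n+1}$ times a polynomial of degree at
most $(n-1)\,d$. The argument above then gives
\[ Z(F;I) \le (n-1)(nd+1) \]
on any interval $I$ where no $R_i$ vanishes. The bound
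of~\cite[Theorem 1.3]{BKLNZ}, which allows real exponents and nonreal
zeros, is $4n^3d+n$.
\end{Remark}

\subsection{}
We turn to the problem of \S\ref{problem}.

\begin{Theorem} \sl
If the function (\ref{expsum}) is not identically zero, then the number of
its distinct real zeros is at most
\[ B = n-1+p+(d-1)\binom{n}{2}. \]
\label{main} \end{Theorem}

The link with Theorem~\ref{powers} is that $d$ linear forms suffice to
approximate all the exponentials.

\begin{Lemma} \sl
Let $Q$ be a real polynomial of degree at most $d$. There are integers
$m_1(\epsilon),\dots,m_d(\epsilon)$, defined for $\epsilon>0$, such that
\[ e^{Q(0)} \, \prod\limits_{j=1}^d \, (1-\epsilon j x)^{m_j(\epsilon)}
\longrightarrow e^{Q(x)} \qquad (\epsilon \to 0), \]
uniformly for $x$ in any bounded set.
\label{approx} \end{Lemma}

\demo
Write $Q=\sum_l q_l \, x^l$. The Vandermonde system
\[ \sum\limits_{j=1}^d \, j^l \, \mu_j = - \, l \, q_l \, \epsilon^{-l},
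\qquad 1 \le l \le d, \]
has a real solution with $\mu_j = O(\epsilon^{-d})$. Expanding the
logarithms, we get
\[ \sum\limits_{j=1}^d \, \mu_j \log (1-\epsilon j x) =
Q(x)-Q(0)+O(\epsilon). \]
Let $m_j(\epsilon)$ be an integer nearest to $\mu_j$. Each logarithm is
$O(\epsilon)$, so the formula remains true with $m_j(\epsilon)$ in place
of $\mu_j$. \qed

\medskip

\noindent {\sc Proof of Theorem~\ref{main}.}
Let $x_1<\dots<x_z$ be real zeros of $F$. We must show that $z \le B$. The
zeros of $F$ are isolated, so we can choose $\delta>0$ such that the
intervals $[x_l-\delta,x_l+\delta]$ are disjoint and $F$ is nonzero at
their endpoints.

For small $\eta>0$, the functions $F_\pm = F \pm \eta \, e^{Q_1}$ have the
same sign as $F$ at each endpoint, whereas $F_+$ and $F_-$ have opposite
signs at each $x_l$. Consider the $2z$ intervals
\[ [x_l-\delta,x_l], \qquad [x_l,x_l+\delta]. \]
At the two ends of each of them, exactly one of $F_+,F_-$ takes opposite
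signs. Hence one of the two functions does so for at least $z$ of the
intervals. This function is again of the form (\ref{expsum}), with the
same $n,d$ and $p_i$.

Replace each of its exponentials by the approximation of
Lemma~\ref{approx}, using the same $\epsilon$ throughout. The result has
the form (\ref{powersum}) with $s=d$ and $a_j=1/(\epsilon j)$. If
$\epsilon$ is small, then the finitely many signs in question are
unchanged, and all the $a_j$ exceed $x_z+\delta$. So the new function is
nonzero and has at least $z$ zeros to the left of all the $a_j$.
Theorem~\ref{powers} with $k=1$ gives $z \le B$. \qed

\begin{Example} \rm
Assume $n=d=2$, and let $p_1,p_2$ be even. By counting coefficients, we
can find polynomials $P,\widetilde P$ of degrees at most $p_1/2,p_2/2$,
not both zero, such that $P(y) \, e^{y}+\widetilde P(y)$ vanishes at
$p/2+1$ given positive points. Putting $y=x^2$ gives $p+2=B$ real zeros.
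The bound is also attained when $d=1$, and by $e^Q-1$ when $Q$ has $d$
distinct real zeros.
\end{Example}

\begin{Remark} \rm
If multiplicities are counted, then a quadratic bound still holds, namely
\[ Z(F;\R) \le n-1+2p+2(d-1) \, n^2. \]
We may assume that the summands are independent and that $n \ge 2$. Let
the real zeros have multiplicities $m_1,m_2,\dots$. By \S\ref{problem},
\[ \sum\limits_l \, (m_l-n+1)^+ \le p+(d-1)\binom{n}{2}. \]
For small $\epsilon \neq 0$, the passage from $F$ to $F+\epsilon F'$
splits each real zero of multiplicity $m \ge 2$ into one of multiplicity
$m-1$ and a simple real one. It keeps a simple real zero near each simple
real zero, and it raises each $p_i$ by at most $d-1$. After $n-2$ such
steps, Theorem~\ref{main} gives
\[ \sum\limits_l \, \min \, \{m_l,n-1\} \le B+n(n-2)(d-1). \]
Adding the two inequalities proves the claim.
\end{Remark}

\section{Proof of Proposition~\ref{keyprop}} \label{proof.keyprop}
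The relation $\sum A_j=0$ lets us deform the sequence of flags while
keeping its two ends fixed. Positivity confines the deformed flags to a
bounded set, and this forces the deformation to be trivial. The
deformation resembles the bending of polygons (see~\cite{KM}). The notion
of a positive sequence of flags comes from Lusztig~\cite{Lusztig} and from
Fock and Goncharov~\cite{FG}.

\subsection{} \label{positivity}
Let $U$ be the group of real upper triangular matrices with unit diagonal,
with rows and columns numbered $0,\dots,N$. Let $U_{\ge 0}$ be the closed
subset of those matrices all of whose minors are nonnegative. It is closed
under multiplication by the Cauchy--Binet formula. For $\lambda \ge 0$ it
contains the elementary matrix $E_c(\lambda)$, which differs from the
identity only by an entry $\lambda$ in position $(c-1,c)$.

The {\sl corner minors} of $u \in U$ are those with rows $0,\dots,N-c$ and
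columns $c,\dots,N$, for $1 \le c \le N$. Let $U_+$ be the set of
$u \in U_{\ge 0}$ whose corner minors are all nonzero. We will use the
following standard fact (see~\cite[Ch.~2]{Pinkus}, or~\cite{Lusztig}):

\smallskip

{\sl If $u \in U_+$, then every minor which does not vanish identically on
$U$ is positive at $u$. Consequently $U_+$ is open in $U$.}

\smallskip

Suppose that two flags $\Phi,\Psi$ have monic bases $\bb,\bb'$. Then
$\bb=\bb' u$ for a unique $u \in U$, which we call their
{\sl transition matrix}. A combination of $b_c,\dots,b_N$ lies in
$\Psi_{N+1-c}$ iff its coefficients on $b_0',\dots,b_{N-c}'$ vanish. Hence
$\Phi$ and $\Psi$ are transverse iff the corner minors of $u$ are nonzero.

\begin{Lemma} \sl
If $\Phi<\Psi$ are secant flags, then their transition matrix lies in
$U_+$.
\label{transition} \end{Lemma}

\demo
Let $w=(w_1,\dots,w_N)$ be any real sequence, let $\zeta \ge \max w_c$,
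and put $w'=(\zeta,w_1,\dots,w_{N-1})$. For $c \ge 1$ we have
$b_c(w')=(x-\zeta) \, b_{c-1}(w)$, and therefore
\[ b_c(w) = b_c(w')+(\zeta-w_c) \, b_{c-1}(w). \]
In matrix form this reads
\[ \bb(w) = \bb(w') \; E_1(\zeta-w_1) \, E_2(\zeta-w_2) \cdots
E_N(\zeta-w_N), \]
and the product on the right lies in $U_{\ge 0}$.

Let $y$ be the nodes of $\Phi$, and $z_1 \ge \dots \ge z_N$ those of
$\Psi$. Start with $w=y$, and perform this step with
$\zeta=z_N,z_{N-1},\dots,z_1$ in turn. At each stage $\zeta$ is at least
as large as all the current entries, and the final sequence is
$(z_1,\dots,z_N)$. So the transition matrix lies in $U_{\ge 0}$. Its
corner minors are nonzero, because the flags are transverse. \qed

\subsection{}
Let the $A_j$ be as in the proposition. There is nothing to prove unless
$r \ge 2$. For $0 \le j \le r$ and $t \in \R$, define
\[ M_j = A_1+\dots+A_j, \qquad h_j(t) = 1+t \, M_j. \]
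Then $M_0=M_r=0$. Since all products $A_i \, A_j$ vanish, $h_j(t)$ is
invertible with inverse $h_j(-t)$, and
\[ h_j(t) = h_{j-1}(t) \, (1+t \, A_j). \]
The last factor preserves $\Phi^j$. Hence we can define a flag, depending
continuously on $t$, by either of the expressions
\begin{equation} \Phi^j(t) = h_{j-1}(t) \, \Phi^j = h_j(t) \, \Phi^j.
\label{bend} \end{equation}
Two properties hold for every real $t$.
\begin{enumerate}
\item[(a)]
$\Phi^1(t)=\Phi^1$ and $\Phi^r(t)=\Phi^r$, because $h_0(t)=h_r(t)=1$.
\item[(b)]
$\Phi^j(t)$ and $\Phi^{j+1}(t)$ are transverse, because they are the
images of $\Phi^j$ and $\Phi^{j+1}$ under the same automorphism $h_j(t)$.
\end{enumerate}

\subsection{}
Let $\Omega$ be the set of $t \in \R$ such that every $\Phi^j(t)$ has a
monic basis $\bb^j(t)$, and
\[ \bb^j(t) = \bb^{j+1}(t) \, u_j(t) \quad \text{with} \quad
u_j(t) \in U_+, \qquad 1 \le j < r. \]
By Lemma~\ref{transition} we have $0 \in \Omega$. By \S\ref{flags} and
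\S\ref{positivity}, the set $\Omega$ is open.

For $t \in \Omega$, the product $u_{r-1}(t) \cdots u_1(t)$ is the
transition matrix of $\Phi^1(t)$ and $\Phi^r(t)$. By (a) it does not
depend on $t$. The factors have nonnegative entries and unit diagonal, so
each entry of a factor is at most the corresponding entry of the product.
Hence the $u_j(t)$ are bounded on $\Omega$. So are the rows
\begin{equation} \bb^j(t) = \bb^r(0) \; u_{r-1}(t) \cdots u_j(t).
\label{bounded} \end{equation}

Now let $t$ be the limit of a sequence $t_l \in \Omega$. After passing to
a subsequence, each $u_j(t_l)$ tends to some $u_j \in U_{\ge 0}$. By
(\ref{bounded}), $\bb^j(t_l)$ tends to a row of monic polynomials of
degrees $0,\dots,N$. Since $\Phi^j(t_l)$ tends to $\Phi^j(t)$, this row is
a monic basis of $\Phi^j(t)$, and the $u_j$ are the transition matrices of
consecutive flags. By (b) their corner minors are nonzero. Thus
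$u_j \in U_+$ and $t \in \Omega$.

So $\Omega$ is closed, and therefore $\Omega=\R$. We have shown that each
$\Phi^j(t)$ has a monic basis for all real $t$, and that this basis is a
bounded function of $t$.

\subsection{}
Fix $j$ with $1 \le j < r$, write $M=M_j$, and let $\Phi$ be either
$\Phi^j$ or $\Phi^{j+1}$. By (\ref{bend}), the flag $(1+tM) \, \Phi$ has a
monic basis which is defined and bounded for $t \in \R$. We claim that $M$
lowers $\Phi$.

Let $\bb$ be the monic basis of $\Phi$. We prove that
$M b_c \in \Phi_{c+1}$ by descending induction on $c$. By the inductive
hypothesis, $1+tM$ preserves $\Phi_{c+1}$; for $c=N$ this is trivial. Since
$S_N = \Phi_{c+1} \oplus S_c$, there is a unique $q \in S_c$ with
$M b_c \equiv q$ modulo $\Phi_{c+1}$. Then
\[ (1+tM) \, \Phi_c = \Phi_{c+1} + \R \, (b_c+t \, q), \]
and the elements of this space of degree at most $c$ are the multiples of
$b_c+t \, q$. For every real $t$, one of them has degree exactly $c$.
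Hence the coefficient of $x^c$ in $q$ is zero, and $b_c+t \, q$ is itself
the entry of degree $c$ in the monic basis. It is bounded in $t$, so
$q=0$. This proves the claim.

Finally, let $\bb$ and $\bb'$ be the monic bases of $\Phi^j$ and
$\Phi^{j+1}$, and put
\[ e_c = b_c \, b'_{N-c}, \qquad 0 \le c \le N. \]
The two flags have no node in common, so $e_c$ lies in $\Phi^j_c$ but not
in $\Phi^j_{c+1}$. Thus the $e_c$ form a basis of $S_N$. We also have
$e_c \in \Phi^{j+1}_{N-c}$. Since $M_j$ lowers both flags,
\[ M_j \, e_c \in \Phi^j_{c+1} \cap \Phi^{j+1}_{N-c+1} = 0. \]
Hence $M_j=0$ for every $j$, and $A_j=M_j-M_{j-1}=0$. This establishes the
proposition, and with it Theorems~\ref{rolle}, \ref{powers}
and~\ref{main}. \qed

\smallskip

We leave open whether Theorem~\ref{powers}, for a single interval, remains
true with $|x-a_j|^{m_{ij}}$ and arbitrary real exponents. The case $s=2$
would show that a trinomial and an $n$-nomial in two variables have at
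most $\binom{n+1}{2}-1$ nondegenerate positive common zeros. For $n=3$
this is the sharp bound $5$ of Li, Rojas and Wang~\cite{LRW}.

\end{document}
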